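\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Cc}{\mathrm{C}_c^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

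\title{Hodge decompositions in homogeneous function spaces on special Lipschitz domains: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hodge decomposition of $k$-forms in $\dot\HH^{s,p}$ and $\dot\BB^s_{p,q}$, $1<p<\infty$, $-1+\frac1p<s<\frac1p$, above the graph of a Lipschitz function in $\R^n$. It holds in this whole range when the function is convex, which contains the known case of the half-space. For an arbitrary Lipschitz function it holds when $|s-n(\frac1p-\frac12)|\leqslant\frac12$. We prove that this condition is optimal for every $n\geqslant4$ and every degree $2\leqslant k\leqslant n-2$, on special as well as on bounded Lipschitz domains. In particular the interval $[\frac{2n}{n+1},\frac{2n}{n-1}]$ of McIntosh and Monniaux cannot be enlarged, and the dimension-free interval $[\frac32,3]$ is peculiar to the degrees $1$ and $n-1$.
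\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and interests}

\subsubsection{From the half-space to rough boundaries}

A square integrable $k$-form on a domain $\Omega\subset\R^n$ splits orthogonally into a coclosed form tangent to the boundary and a closed form. The projection $\PP$ on the first summand is the generalized Helmholtz--Leray projector. Applications to fluid dynamics and electromagnetism require its boundedness on other function spaces $\mathrm X(\Omega,\Lambda^k)$. We say that the \textbf{Hodge decomposition holds} in $\mathrm X$ if $\PP$ extends to a bounded projection of $\mathrm X$ whose range and kernel are
\[
\mathrm X_\sigma=\{u\in\mathrm X\,|\,\delta u=0,\ \nu\ip u_{|\partial\Omega}=0\},\qquad
\mathrm X_\gamma=\{u\in\mathrm X\,|\,\dd u=0\text{ in }\Omega\}.
\]
The two conditions defining $\mathrm X_\sigma$ mean that the extension of $u$ by zero is coclosed in $\R^n$.

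Gaudin \cite{G24} proved that on $\R^n_+$ the decomposition holds, in all degrees, in homogeneous and inhomogeneous Sobolev and Besov spaces with
\begin{equation}\label{strip}
1<p<\infty,\qquad -1+\tfrac1p<s<\tfrac1p .
\end{equation}
His proof rests on reflection across the flat boundary. Breit and Gaudin \cite{BG} have since included Besov spaces with $p=1,\infty$, on the half-space and on bounded domains of class $\mathrm C^{1,\alpha}$ or in related multiplier classes.

On Lipschitz domains the range is smaller. For vector fields on bounded domains it contains $p\in[\frac32,3]$ in any dimension, and this is optimal for $n\geqslant3$, see \cite{FMM} and, for the Dirichlet counterpart, \cite{JK}. An $\LL^p$ result on special Lipschitz domains is in \cite{Tol}, and all $p\in(1,\infty)$ are allowed on bounded convex domains \cite{GS}. For forms of all degrees, D.~and M.~Mitrea \cite{MM02} found the optimal range of $(s,p)$ when $n=2,3$. In higher dimensions, McIntosh and Monniaux \cite{MM18} showed that on a bounded strongly Lipschitz domain the $\LL^p$ decomposition holds in an open interval $(p_H,p^H)$ containing $[\frac{2n}{n+1},\frac{2n}{n-1}]$. The latter interval shrinks to $\{2\}$ as $n\to\infty$. To our knowledge, it was not known whether this loss really occurs for $n\geqslant4$.

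\subsubsection{Main results}

A \textbf{special Lipschitz domain} is a set $\{x_n>\psi(x')\}$ with $\psi:\R^{n-1}\to\R$ Lipschitz.

\begin{theorem}\label{thm:pos}
Let $\Omega\subset\R^n$ be a special Lipschitz domain, $n\geqslant2$, and $1\leqslant k\leqslant n-1$. There is $N\geqslant1$ such that the Hodge decomposition holds in $\dot\HH^{s,p}(\Omega,\Lambda^k)$ and $\dot\BB^s_{p,q}(\Omega,\Lambda^k)$, $q\in[1,\infty]$, whenever \eqref{strip} holds and
\begin{equation}\label{range}
\big|s-N\big(\tfrac1p-\tfrac12\big)\big|<\tfrac12 .
\end{equation}
One may take
\begin{enumerate}
\item $N<n$ in all cases;
\item $N<\min(n,3)$ if $k\in\{1,n-1\}$;
\item $N=1$ if $\Omega$ is convex, in which case \eqref{range} is the same as \eqref{strip}.
\end{enumerate}
If $(0,p)$ also satisfies \eqref{range}, the result holds in $\HH^{s,p}$ and $\BB^s_{p,q}$ as well.
\end{theorem}

Point (iii) contains the decomposition of \cite{G24}. Our principal result is that (i) cannot be improved in any of the degrees left out of (ii).

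\begin{theorem}\label{thm:neg}
Let $n\geqslant4$ and $2\leqslant k\leqslant n-2$. Assume \eqref{strip} and $|s-n(\frac1p-\frac12)|>\frac12$. There is a special Lipschitz domain, and also a bounded strongly Lipschitz domain, on which $\PP$ is unbounded on $k$-forms in each of the spaces $\dot\HH^{s,p}$, $\HH^{s,p}$, $\dot\BB^s_{p,q}$, $\BB^s_{p,q}$, $q\in[1,\infty]$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geqslant4$ and $2\leqslant k\leqslant n-2$, and assume \eqref{strip}. The Hodge decomposition holds in $\dot\HH^{s,p}(\Omega,\Lambda^k)$, or in $\dot\BB^s_{p,q}(\Omega,\Lambda^k)$, for every special Lipschitz domain $\Omega$ if and only if
\[
\big|s-n\big(\tfrac1p-\tfrac12\big)\big|\leqslant\tfrac12 .
\]
Moreover, the infimum of $p^H$ over bounded strongly Lipschitz domains of $\R^n$ is $\frac{2n}{n-1}$.
\end{corollary}

Indeed, \eqref{strip} is the case $N=1$ of \eqref{range}, so together with the displayed inequality it implies \eqref{range} for all $1\leqslant N<n$. On a bounded domain with $p>2$, a decomposition of $\LL^p$ agrees with that of $\LL^2$, which gives the last assertion. By \cite{MM18}, $(p_H,p^H)$ is also exactly the range where the Hodge--Dirac operator is bisectorial with a bounded holomorphic functional calculus, so the known range for that property is optimal too. We do not discuss optimality in the degrees $1$ and $n-1$, nor the endpoints $p=1,\infty$.

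The proof of Theorem \ref{thm:pos} combines known ideas: domain variations as in Savar\'e \cite{Sav}, the passage from local boundary estimates to $\LL^p$ bounds as in Shen \cite{Shen}, and kernels supported in a cone as in \cite{CMT}. For Theorem \ref{thm:neg} we produce harmonic fields growing almost like $|x|^{-(n-1)/2}$ at a boundary point. When $n=4$ a cone suffices. When $n\geqslant5$ we build an obstacle that acts like an electrical transformer: for topological reasons, it forces a fixed amount of energy into an arbitrarily thin vertical tube. We then move this concentration to a flat piece of the boundary and iterate.

\subsection{Notations, definitions and review of usual concepts}

We put $m=n-1$ and $x=(x',x_n)$. Balls of $\R^n$ and $\R^m$ are written $B$ and $B'$, and $B_r$, $B'_r$ are centred at $0$. The norm $\|\cdot\|$ is that of $\LL^2$, and $d_\Omega=\dist(\cdot,\partial\Omega)$. It is enough to treat real forms. A form $w$ is coclosed if and only if $\star w$ is closed. Spaces on $\Omega$ are defined by restriction, as in \cite{G24}. We use the following facts.

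\begin{enumerate}[label=(\alph*)]
\item\label{fa} Under \eqref{strip}, multiplication by $\one_\Omega$ is bounded on all our spaces over $\R^n$ if $\Omega$ is special Lipschitz \cite{G23}, hence also if it is bounded strongly Lipschitz. We therefore identify forms on $\Omega$ with their extensions by zero. The space $\Cc(\Omega)$ is dense in $\dot\HH^{s,p}(\Omega)$, the dual space is $\dot\HH^{-s,p'}(\Omega)$, and Besov spaces arise by real interpolation in $s$. The same holds without dots.
\item\label{fb} For $0\leqslant s<\frac1p$ and $\Omega$ special Lipschitz, $\|d_\Omega^{-s}u\|_{\LL^p(\Omega)}\leqslant C\|u\|_{\dot\HH^{s,p}}$. This is the one-dimensional fractional Hardy inequality on each vertical line \cite{Str}.
\item\label{fc} If $u$ is harmonic near the closure of a bounded Lipschitz domain $G$, its nontangential maximal function is bounded in $\LL^2(\partial G)$ by $C\|u\|_{\LL^2(\partial G)}$. Here $C$ depends on the aperture and the Lipschitz character \cite{Dah}.
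\item\label{fd} Let $0\leqslant g\in\LL^2$ satisfy $\fint_Ig^2\leqslant\eta\fint_{20I}g^2+C(\fint_{20I}g)^2$ for all small balls $I$ of an open set, with $\eta$ below a dimensional constant. Then for some $q>2$ the local $\LL^q$ norms of $g$ are controlled by its $\LL^2$ norm (Gehring's lemma, \cite[Chapter V]{Gia}).
\item\label{fe} On a bounded Lipschitz domain without cohomology in degree $l\geqslant 1$, a closed $l$-form $F\in\LL^2$ has a primitive whose $\HH^1$ norm is at most $C\|F\|$ \cite{CM}.
\end{enumerate}
We also use De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT} and Hodge theory with smooth boundary \cite{Sch}.

\section{The Hodge decomposition on special Lipschitz domains}

\subsection{\texorpdfstring{$\LL^2$}{L2}-theory and local estimates}

\begin{definition}
Let $\Omega,V\subset\R^n$ be open. A $k$-form $w\in\LL^2_{\rm loc}(V)$ is an \textbf{$\Omega$-cycle} in $V$ if $\delta w=0$ in $V$ and $w=0$ a.e.\ outside $\Omega$. We write $\Z(\Omega)$ for the space of $\Omega$-cycles in $\LL^2(\R^n)$, and $\PP_\Omega$ for the orthogonal projection of $\LL^2(\R^n,\Lambda^k)$ on it. An $\Omega$-cycle in $V$ is \textbf{$\Omega$-harmonic} in $V$ if it is orthogonal to all elements of $\Z(\Omega)$ with compact support in $V$.
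\end{definition}

On Lipschitz domains $\Z(\Omega)$ is the kernel of $\dd^*$, so $\PP_\Omega=\PP$. Testing with $\delta\Cc(\Omega\cap V)$ shows that a harmonic form is closed in $\Omega\cap V$, so its coefficients are harmonic functions there. If $\Omega$ agrees with a half-space in a ball centred on $\partial\Omega$, even reflection extends it to a closed and coclosed form in the ball. Its boundary values then satisfy $\nu\ip h=0$.

The form $\PP_\Omega f$ is harmonic outside $\supp f$. If $\Omega'\subset\Omega$, then $\PP_{\Omega'}\PP_\Omega=\PP_{\Omega'}$. If moreover $h\in\Z(\Omega)$ is $\Omega$-harmonic in $V$, then $\PP_{\Omega'}h$ is $\Omega'$-harmonic in $V$.

Suppose that $\Omega$ agrees with an epigraph in a ball. Let $\phi\geqslant0$ be Lipschitz and compactly supported in that ball, with $|\nabla\phi|\leqslant\frac12$. The map $\Phi(x)=x-\phi(x)\mathfrak e_n$ is bi-Lipschitz and preserves $\supp\phi$. Set
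\[
T_\phi w=\star^{-1}\Phi^*\star w,\qquad\text{so that}\qquad|T_\phi w-w\circ\Phi|\leqslant C|\nabla\phi|\,|w\circ\Phi| .
\]
If $w$ is an $\Omega$-cycle, so is $T_\phi w$. It equals $w$ outside $\supp\phi$ and vanishes where $\Phi(x)\notin\Omega$. Hence, if $\Omega'\subset\Omega$ and $\Phi(\Omega\setminus\Omega')\cap\Omega=\emptyset$,
\begin{equation}\label{cost}
\|\PP_{\Omega'}h-h\|\leqslant\|T_\phi h-h\|\leqslant C\|h\|_{\LL^2(\supp\phi)},\qquad h\in\Z(\Omega).
\end{equation}
In particular, let $\Omega$ agree in $B_{4r}$ with a half-space whose boundary contains $0$, and let $\Omega\setminus\Omega'\subset B_r$. Taking the inner normal as vertical direction, \eqref{cost} applies with $\phi=r$ on $B_r$ and $\supp\phi=\overline B_{3r}$.

\begin{lemma}\label{lem:local}
Let $\Omega$ agree with $\{x_n>\psi(x')\}$ in $B_1$, and let $h$ be $\Omega$-harmonic in $B_1$ with $\|h\|_{\LL^2(B_1)}\leqslant1$. For small $t>0$, with $C=C(n)$:
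\begin{enumerate}
\item $\int_{B_{1/2}\cap\{x_n<\psi+t\}}|h|^2\leqslant Ct$;
\item $\int_{B(x,t)}|h|^2\leqslant Ct\log^2t$ for all $x\in B_{1/8}$.
\end{enumerate}
If $\psi(0)=0$, there are $r_0>0$, $q>2$ and $C$, depending on $n$ and $\|\nabla\psi\|_\infty$, such that
\begin{enumerate}[resume]
\item $h^*(x')=\sup\{|h(y',\psi(y')+t)|:|y'-x'|<t<r_0\}$ satisfies $\|h^*\|_{\LL^q(B'_{r_0})}\leqslant C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Take $\phi=t\chi$, with $\chi\in\Cc(B_1)$ equal to $1$ on $B_{1/2}$. Since $h$ is orthogonal to $T_\phi h-h$,
\[
\|h(\cdot-t\mathfrak e_n)-h\|^2_{\LL^2(B_{1/2})}\leqslant\|T_\phi h-h\|^2=\int_{\supp\phi}\big(|T_\phi h|^2-|h|^2\big)\leqslant Ct .
\]
The translate vanishes where $x_n<\psi+t$, whence (i). Let $\mu(t)$ be the norm of $h$ on $B'_{1/4}\times(z,z+t)$, where $|z|\leqslant\frac14$. The norm on $B'_{1/4}\times(z+t,z+2t)$ is at least $\mu(t)-C\sqrt t$. Thus $\sqrt2\,\mu(2t)\geqslant2\mu(t)-C\sqrt t$, that is, $\mu(t)/\sqrt t\leqslant\mu(2t)/\sqrt{2t}+C$. Iteration gives (ii).

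\step2 We use the coordinates $(x',t)$, $t=x_n-\psi(x')$. Let $I=B'(x_0',r)$ be a small ball near $0$, let $G=10I\times(0,10r)$, and let $h^*_r$ be the maximal function truncated at height $r$. Apply \ref{fc} on $B'(x_0',\rho)\times(\tau,\rho)$. Average over $\rho\in(4r,5r)$ and $\tau\in(0,\epsilon)$, and let $\epsilon\to0$. The bottom faces are controlled by (i), rescaled, and we obtain
\[
\fint_I(h_r^*)^2\leqslant C\fint_G|h|^2 .
\]
With interior estimates, this bounds $h^*$ in $\LL^2(B'_{2r_0})$ if $r_0$ is small.

Now let $10r<r_0$. For $t<r_0$ we have $|h(y',t)|\leqslant h^*$ on all of $B'(y',t)$. Splitting $G$ at height $\eta r$ therefore gives
\[
\fint_G|h|^2\leqslant C\eta\fint_{20I}(h^*)^2+C_\eta\Big(\fint_{20I}h^*\Big)^2 .
\]
For the same reason, the heights $t\geqslant r$ contribute at most $C\fint_{20I}h^*$ to $h^*$ on $I$. Thus \ref{fd} yields (iii).
\end{proof}

\begin{lemma}\label{lem:point}
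Let $\Omega$ be special Lipschitz. There are $\lambda\geqslant0$ and $c,C>0$ such that, if $x_0\in\partial\Omega$, $f\in\LL^2$ vanishes in $B(x_0,R)$ and $h=\PP_\Omega f$, then
\[
|h(x)|\leqslant C\big(R/d_\Omega(x)\big)^\lambda R^{-n/2}\|h\|_{\LL^2(B(x_0,R))},\qquad x\in\Omega\cap B(x_0,cR).
\]
One may take $\lambda<\frac m2$; also $\lambda<1$ if $k\in\{1,n-1\}$; and $\lambda=0$ if $\Omega$ is convex.
\end{lemma}

\begin{proof}
Lemma \ref{lem:local}(iii) gives $\lambda=m/q$. If $k=1$, then locally $h=\dd u$, where $u$ is harmonic with zero Neumann data. If $k=n-1$, then locally $\star h=\dd u$, where $u$ is harmonic in $\Omega$ and constant outside. In both cases $u$ is H\"older continuous up to the boundary, by flattening, reflection and De Giorgi's theorem. Interior gradient estimates then give $\lambda<1$.

Let $\psi$ be convex and, at first, smooth. Then $h$ is smooth up to the boundary in $B(x_0,R)$. Let $\tau_i$ be principal directions of $\partial\Omega$, with $\partial_{\tau_i}\nu=\kappa_i\tau_i$ and $\kappa_i\geqslant0$. From $\dd h=0$ and $\nu\ip h=0$ we get
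\[
\tfrac12\partial_\nu|h|^2=-\sum_i\langle\tau_i\wedge\partial_{\tau_i}h,\nu\wedge h\rangle
=\sum_i\langle\nu\ip\partial_{\tau_i}h,\tau_i\ip h\rangle=-\sum_i\kappa_i|\tau_i\ip h|^2\leqslant0 .
\]
So $|h|^2$ is a subsolution of the Neumann problem. Moser's bound gives $\lambda=0$, with constants depending only on $n$ and $\|\nabla\psi\|_\infty$.

For general convex $\psi$, symmetric mollification gives smooth convex $\psi_i\geqslant\psi$ converging uniformly to $\psi$, with epigraphs $\Omega_i$. Each upward translate of an element of $\Z(\Omega)$ lies in $\Z(\Omega_i)$ for large $i$. Hence $\PP_{\Omega_i}f\to\PP_\Omega f$ in $\LL^2$, and the bound passes to the limit.
\end{proof}

\subsection{\texorpdfstring{$\dot\HH^{s,p}$ and $\dot\BB^s_{p,q}$}{Sobolev and Besov}-theory}

Fix $\lambda$ as in Lemma \ref{lem:point}, and put $N=2\lambda+1$ and $\sigma(p)=\frac1p-\lambda(1-\frac2p)_+$. Conditions \eqref{strip} and \eqref{range} together read
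\begin{equation}\label{adm}
-\sigma(p')<s<\sigma(p).
\end{equation}
The operator $\mathcal K=\PP_\Omega-\one_\Omega\PP_{\R^n}\one_\Omega$ is bounded and self-adjoint on $\LL^2(\Omega)$. Each $\mathcal Kf$ is closed and coclosed in $\Omega$.

\begin{proposition}\label{prop:weight}
Under \eqref{adm}, $\|d_\Omega^{-s}\mathcal Kf\|_{\LL^p}\leqslant C\|d_\Omega^{-s}f\|_{\LL^p}$ for all $f\in\Cc(\Omega,\Lambda^k)$.
\end{proposition}

\begin{proof}
Let $L_i=\Omega\cap\{2^{i-1}<d_\Omega\leqslant2^i\}$. Let $Q$ be a cube of side $R\gtrsim2^i$, and let $Q^*$ be a large fixed dilate of $Q$. If $f\in\LL^2$ vanishes on $Q^*$, then
\begin{equation}\label{improve}
\|\PP_\Omega f\|_{\LL^p(Q\cap L_i)}\leqslant CR^{\frac np-\frac n2}(2^i/R)^{\sigma(p)}\|\PP_\Omega f\|_{\LL^2(Q^*)} .
\end{equation}
Away from the boundary this is an interior estimate. Near it, combine Lemma \ref{lem:local}(i) with H\"older's inequality if $p\leqslant2$, and with Lemma \ref{lem:point} if $p>2$.

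Take a Whitney decomposition of the complement of $\{(x,x):x\in\partial\Omega\}$ in $\R^{2n}$. It consists of products $Q\times Q'$ of dyadic cubes of side $R$, at distance comparable to $AR$ from that set, where $A$ is a large constant. If $Q\times Q'$ meets $L_i\times L_j$, then $2^i,2^j\lesssim R$, and we claim that
\begin{equation}\label{block}
\|\one_{Q\cap L_i}\mathcal K\one_{Q'\cap L_j}\|_{\LL^p\to\LL^p}\leqslant C(2^i/R)^{\sigma(p)}(2^j/R)^{\sigma(p')} .
\end{equation}
If $\dist(Q,Q')\geqslant AR/10$, the kernel of $\PP_{\R^n}$ is $O(R^{-n})$ on $Q\times Q'$, which suffices for that term. For $\PP_\Omega$ we apply \eqref{improve} on $Q$. We then bound $\one_{Q^*}\PP_\Omega\one_{Q'\cap L_j}:\LL^p\to\LL^2$ by applying \eqref{improve} on $Q'$, with exponent $p'$, to the adjoint. If $\dist(Q,Q')<AR/10$, both cubes are far from $\partial\Omega$ and $2^i\sim2^j\sim R$. The same two-sided argument then applies to $\mathcal K$ itself, with interior estimates for harmonic functions.

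For each $R$, a cube occurs in boundedly many products. Also $\sigma(p)+\sigma(p')>0$. Summing \eqref{block} over the products and over $R\gtrsim\max(2^i,2^j)$ gives
\[
2^{-is}\|\one_{L_i}\mathcal K\one_{L_j}\|_{\LL^p\to\LL^p}2^{js}\leqslant C2^{-|i-j|\min(\sigma(p)-s,\ \sigma(p')+s)} .
\]
Young's inequality on $\mathbb Z$ concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
\step1 Boundedness. Let $(\chi_Q)$ be a Whitney partition of unity in $\Omega$, and let $\rho_Q$ be a radial mollifier at a scale proportional to, and much smaller than, the side of $Q$. The operator $Su=\sum\chi_Q(\rho_Q*u)$ satisfies $\|Su\|_{\LL^p}\lesssim\|u\|_{\LL^p}$ and $\|\nabla Su\|_{\LL^p(\R^n)}\lesssim\|d_\Omega^{-1}u\|_{\LL^p}$. Complex interpolation gives $\|Su\|_{\dot\HH^{s,p}}\lesssim\|d_\Omega^{-s}u\|_{\LL^p}$ for $0\leqslant s<\frac1p$. Since $S$ fixes harmonic functions, Proposition \ref{prop:weight} and \ref{fb} yield, for $s\geqslant0$ satisfying \eqref{adm},
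\[
\|\mathcal Kf\|_{\dot\HH^{s,p}}\lesssim\|d_\Omega^{-s}\mathcal Kf\|_{\LL^p}\lesssim\|d_\Omega^{-s}f\|_{\LL^p}\lesssim\|f\|_{\dot\HH^{s,p}} .
\]
The term $\one_\Omega\PP_{\R^n}\one_\Omega$ is bounded by \ref{fa} and the boundedness of Riesz transforms. Negative $s$ follow by duality, and Besov spaces by interpolation. For inhomogeneous spaces, start from $\HH^{s,p}=\LL^p\cap\dot\HH^{s,p}$, $s\geqslant0$, and argue in the same way.

\step2 Range and kernel. Each space in the statement lies in some $Y=\dot\HH^{s_0,p}(\Omega)+\dot\HH^{s_1,p}(\Omega)$ with $s_0,s_1$ satisfying \eqref{adm}. So it suffices to identify the range and kernel of $\PP$ in $Y$.

We claim that a coclosed $w$ in $Y$ or in $Y'$ is a norm limit of forms in $\delta\Cc(\Omega)$. Let $\Gamma=\{x_n>\|\nabla\psi\|_\infty|x'|\}$, and let $\rho\in\Cc(\Gamma)$ have integral $1$, with $\LL^1$-normalized dilates $\rho_\epsilon$. We can write $\rho_\epsilon-\rho_{1/\epsilon}=\operatorname{div}\Psi$ with $\Psi\in\Cc(\Gamma,\R^n)$. The smooth form $W=-\sum_i\mathfrak e_i\wedge(\Psi_i*w)$ is supported at a positive distance from $\R^n\setminus\Omega$, and $\delta W=(\rho_\epsilon-\rho_{1/\epsilon})*w$ tends to $w$ as $\epsilon\to0$. Finally $\delta(\chi(\cdot/R)W)\to\delta W$ as $R\to\infty$ for a standard cut-off $\chi$. Indeed, by scaling, the multiplier norms of $\chi(\cdot/R)$ and of its gradient are $O(1)$ and $O(1/R)$. This proves the claim.

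It follows that $\PP$ is the identity on $Y_\sigma$, and it maps into $Y_\sigma$ by density. Next, $\PP u=0$ means that $u$ annihilates $\PP Y'=(Y')_\sigma$. By the claim, this means that $u$ annihilates $\delta\Cc(\Omega)$, that is, $\dd u=0$ in $\Omega$.
\end{proof}

\section{Optimality in intermediate degrees}

From now on $2\leqslant k\leqslant n-2$. Fix $0\leqslant\varphi\in\Cc(B_1)$ with integral $1$.

\begin{theorem}\label{thm:sing}
For every $\epsilon>0$ there are a special Lipschitz domain $\Omega$, a form $f\in\Cc(\R^n,\Lambda^k)$ and balls $B(y_i,r_i)\subset\Omega$ with $r_i\to0$, such that the functions $\varphi_i=r_i^{-n}\varphi((\cdot-y_i)/r_i)$ satisfy
\[
\Big|\int\varphi_i\,\PP_\Omega f\Big|\geqslant c\,r_i^{\epsilon-m/2},\qquad c>0 .
\]
The same is true with a bounded strongly Lipschitz domain.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Suppose that $\PP$ is bounded on one of the spaces $\mathrm X$, and let $\mathrm X'$ be the space with indices $(-s,p',q')$. By \ref{fa}, $\one_\Omega f\in\mathrm X\cap\mathrm X'$. By scaling, $\|\varphi_i\|_{\mathrm X'}\lesssim r_i^{s-n/p}$ and $\|\varphi_i\|_{\mathrm X}\lesssim r_i^{-s-n/p'}$. Letting $\PP$ act on either factor of the pairing, we get
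\[
r_i^{\epsilon-m/2}\lesssim\min\big(r_i^{s-n/p},\,r_i^{-s-n/p'}\big).
\]
This forces $|s-n(\frac1p-\frac12)|\leqslant\frac12+\epsilon$, which is false for small $\epsilon$.
\end{proof}

\subsection{The case of dimension four}

\begin{proof}[Proof of Theorem \ref{thm:sing} for $n=4$, $k=2$]
Write the metric of $\mathbb S^3$ as $\dd\theta_1^2+\sin^2\theta_1(\dd\theta_2^2+\sin^2\theta_2\,\dd\theta_3^2)$, where $\theta_1$ is the angle with $\mathfrak e_4$. For small $\eta>0$, choose a smooth $\mathsf T:[0,\pi]\to[\eta,\pi-\eta]$ equal to $\pi-\eta$ where $|\theta_2-\frac\pi2|\leqslant\frac12$, and to $\eta$ where $|\theta_2-\frac\pi2|\geqslant\frac12+\eta$. The domain $G=\{\theta_1<\mathsf T(\theta_2)\}$ is smooth and contractible. The cone over it, $\Omega=\{x_4>|x'|\cot\mathsf T(\theta_2)\}$, is special Lipschitz.

Let $a^2>0$ be the minimum of $\|\dd\omega\|^2/\|\omega\|^2$ over $1$-forms on $G$ orthogonal to exact forms. A minimizer is smooth on $\overline G$ and satisfies $\delta\omega=0$ and $\delta\dd\omega=a^2\omega$, with $\nu\ip\omega=0$ and $\nu\ip\dd\omega=0$. The form $g(\theta_1)\dd\theta_3$, with $g=\sin\frac{(\theta_1-\eta)_+}2$, is admissible by invariance in $\theta_3$. Therefore
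\[
a^2\leqslant\frac{\iint_{\theta_1<\mathsf T}g'^2(\sin\theta_2)^{-1}\,\dd\theta_1\dd\theta_2}{\iint_{\theta_1<\mathsf T}g^2(\sin\theta_2)^{-1}\,\dd\theta_1\dd\theta_2}\xrightarrow[\eta\to0]{}\frac14 .
\]
Fix $\eta$ so that $a\leqslant\frac12+\epsilon$.

Put $r=|x|$, $u=r^a\omega$ and $h=\dd u=r^a(a\,\dd\log r\wedge\omega+\dd\omega)$. The star operator on $2$-forms is conformally invariant, so we may compute on the cylinder $\R\times G$. The equations for $\omega$ then say that $\dd\star h=0$ and that $\star h$ has zero pullback to $\partial\Omega\setminus\{0\}$. By Cartan's formula, $\star h=\dd\Theta$ with $\Theta=a^{-1}x\ip\star h$, and $\Theta$ also has zero pullback. Moreover $|u|+|\Theta|\lesssim r^{a-1}$, so cutting off near the vertex costs nothing in $\LL^2$.

For a cut-off $\chi$ equal to $1$ near $0$, we thus have $w=\one_\Omega\star^{-1}\dd(\chi\Theta)\in\Z(\Omega)$ and $\one_\Omega\dd(\chi u)\perp\Z(\Omega)$. The form $f=w-\dd(\chi u)$ vanishes near $0$ and is smooth on $\overline\Omega$, so it extends to an element of $\Cc(\R^4)$. We have $\PP_\Omega f=w=h$ near $0$. The coefficients of $h\ne0$ are homogeneous of degree $a-2\leqslant\epsilon-\frac32$, so dilates of a suitable ball give the result. Truncating $\Omega$ by a large cylinder gives a bounded example.
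\end{proof}

\subsection{Model problems}

For the rest of the section, $n\geqslant5$. Let $D$ be a half-space with $0\in\partial D$, and let $U\subset D$ be open with $D\setminus U\subset B_1$. For a constant $k$-form $e$ tangent to $\partial D$, let $h_e^U$ minimize $\|w-\one_De\|$ among $U$-cycles $w$ in $\R^n$. Comparison with $T_\phi(\one_De)$ shows that $h_e^U$ exists and that $\|h^U_e-\one_De\|\leqslant C|e|$. The difference $h_e^U-\one_De$ is orthogonal to $\Z(U)$. So $h_e^U$ is linear in $e$, and it is $U$-harmonic because $e$ is exact.

\begin{lemma}\label{lem:insert}
Let $R\geqslant10$ and $\Omega\cap B_R=D\cap B_R$. Let $h\in\Z(\Omega)$ be harmonic in $B_R$, with $|h|\leqslant1$ there, and let $e$ be its boundary value at $0$. Put $\Omega'=\Omega\setminus(D\setminus U)$ and $h'=\PP_{\Omega'}h$. Then, with $C=C(n)$,
\[
\|h'-h\|\leqslant C,\qquad\|h'-h^U_e\|_{\LL^2(B_3)}\leqslant C(\log R)^{-1/2}.
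\]
\end{lemma}

\begin{proof}
The first bound is \eqref{cost}. The form $g=(h'-h)-(h_e^U-\one_De)$ has $\|g\|\leqslant C$ and is orthogonal to all $U$-cycles compactly supported in $B_R$. By reflection, $g_0=h-\one_De$ is $O(1/R)$ on $B_3$. With $\phi=1$ on $B_1$ as after \eqref{cost}, the $D$-cycle $w=g_0-T_\phi g_0$ is supported in $\overline B_3$, equals $g_0$ on $B_1$, and has $\|w\|\leqslant C/R$. Thus $g+w$ is a $U$-cycle in $B_R$.

Choose $r\in[3,R/2]$ such that $\|g\|^2_{\LL^2(S)}\leqslant C/\log R$ on the shell $S=\{r<|x|<2r\}$. By reflection, $\star g$ extends from $S\cap D$ to a closed odd form on $S$, of degree $n-k\in[2,n-2]$. By \ref{fe} it has a primitive $\Theta$ with $\|\Theta\|\leqslant Cr\|g\|_{\LL^2(S)}$. We may take $\Theta$ odd, so that its pullback to $\partial D$ vanishes.

Let $\chi$ be a cut-off, equal to $1$ near $\overline B_r$ and supported in $B_{2r}$, with $|\nabla\chi|\leqslant C/r$. Gluing $g+w$ on $B_r$ to $\one_D\star^{-1}\dd(\chi\Theta)$ on $S$ gives a $U$-cycle compactly supported in $B_R$. Its orthogonality to $g$ yields
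\[
\|g\|^2_{\LL^2(B_r)}\leqslant\|g\|\,\|w\|+C\|g\|^2_{\LL^2(S)}\leqslant C/\log R .
\]
Since $h'-h_e^U=g+g_0$, the result follows.
\end{proof}

\subsection{Concentration in a thin tube}

We write $x'=(\xi,\zeta)\in\R^j\times\R^{m-j}$ and $e_0=\dd\xi_1\wedge\dots\wedge\dd\xi_j$, and we distinguish two cases. In both, $2\leqslant j\leqslant m-2$.
\begin{itemize}
\item \textbf{Case H}, $k\leqslant n-3$. Here $j=k$, $D=\R^n_+$ and $e=\pm e_0$.
\item \textbf{Case V}, $k=n-2$. Here $j=k-1$, $D=\{x_n>M\zeta_1\}$ and $e=\pm e_0\wedge(\dd x_n+M^{-1}\dd\zeta_1)$.
\end{itemize}

\begin{proposition}\label{prop:tube}
There are constants $c>0$ and $z_0<z_1$, and $M\geqslant1$ in Case V, with the following property. For arbitrarily small $\rho$, there exist a special Lipschitz domain $U=\{x_n>\psi\}\subset D$ and a point $x_0'$ such that
\begin{enumerate}
\item $\psi=z_0$ on $B'(x_0',50\rho)$, and both $D\setminus U$ and $B'(x_0',50\rho)\times[z_0,z_1]$ lie in $B_{1/10}$;
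\item $\|h^U_e\|_{\LL^2(T)}\geqslant c$, where $T=B'(x_0',\rho)\times(z_0,z_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $K,v,\omega,\omega_0,a,b,y$ from Lemma \ref{lem:transf}, with parameters $L$ and $\theta$. We shall choose $L$ large, then $M$ large and $\tau$ small, and then $H$ large, all independently of $\theta$. A fixed dilation at the end brings everything into $B_{1/10}$. In Case H, terms containing $M$ are to be omitted.

\step1 Cutting the obstacle into pillars. Cover $K$ by finitely many cubes $Q$ of a grid, each meeting $K$. Take the grid so fine that $\dd\omega=0$ on each $Q$ and that the side $\ell$ is much smaller than $\theta$. Set $\tau_Q=\tau\dist(0,Q)$. Let $Q'\subset Q''\subset Q$ be concentric, with sides $(1-2\tau_Q)\ell$ and $(1-\tau_Q)\ell$. Take $\chi_Q\in\Cc(Q)$ equal to $1$ on $Q''$, with $|\nabla\chi_Q|\lesssim(\tau_Q\ell)^{-1}$. On $Q$ write $\omega=\dd\phi_Q$ with $|\phi_Q|\lesssim\ell\sup_Q|\omega|$.

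The form $\widehat\omega=\omega-\sum\dd(\chi_Q\phi_Q)$ vanishes on each $Q''$, and $\dd\widehat\omega=\dd\omega$. Since $|Q\setminus Q'|\lesssim\tau_Q|Q|$ and $|x'|^{1/2-m}$ is locally integrable, Lemma \ref{lem:transf}(iii) gives
\begin{equation}\label{slits}
\int_{B'_{8L}}|\widehat\omega|^2\leqslant C_L\tau^{-1},\qquad\int_{K\setminus\bigcup Q'}|y|^2\leqslant C_L\tau .
\end{equation}
Put $z_0=8LM+1$ and $z_1=z_0+H$. Choose a Lipschitz $\psi$, with epigraph $U\subset D$, such that
\begin{itemize}
\item $\psi=z_1$ on each $Q'$, and $z_0\leqslant\psi\leqslant z_1$ on each $Q''$;
\item $\psi=z_0$ on $B'_{3L}\setminus\bigcup Q''$, and $\psi\leqslant z_0$ on $B'_{4L}\setminus B'_{3L}$;
\item $U$ and $D$ agree where $|x'|\geqslant4L$.
\end{itemize}

\step2 A competitor. In Case H let $(\vartheta,\vartheta',E)=(\dd x_n,1,0)$. In Case V let $(\vartheta,\vartheta',E)=(1,\dd x_n,M^{-1}\zeta_2\dd x_n)$. The form $\omega_0\wedge\vartheta+E$ has zero pullback to $\partial D$. For the right choice of sign in $e$, we thus have $\dd\Theta=\one_D\star e$, where $\Theta=\one_D(\omega_0\wedge\vartheta+E)$.

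Let $\chi_0(x')$ equal $1$ on $B'_{4L}$ and be supported in $B'_{8L}$. Let $\chi_1(x_n)$ equal $1$ for $x_n\leqslant z_1+1$ and vanish for $x_n\geqslant z_1+2$. Let $\chi_2(x_n)$ equal $1$ on $[z_0+1,z_1+1]$ and vanish outside $[z_0,z_1+2]$. All three have bounded derivatives. Set
\[
\widehat\Theta=(1-\chi_0\chi_1)\Theta+\chi_0\chi_2\,\widehat\omega\wedge\vartheta .
\]
It vanishes below the graph of $\psi$, so $\star^{-1}\dd\widehat\Theta$ is a $U$-cycle. For $z_0+1<x_n<z_1+1$ we have $\widehat\Theta-\Theta=(\widehat\omega-\omega_0)\wedge\vartheta-\chi_0E$. Elsewhere $\widehat\Theta-\Theta$ is supported in a set of volume at most $C_{L,M}$, and we use \eqref{slits}. Hence $h=h_e^U$ satisfies
\begin{equation}\label{energy}
\|h-\one_De\|^2\leqslant H\big(CL^{j-1}+C_LM^{-2}\big)+C_{L,M,\tau}\leqslant2CHL^{j-1}
\end{equation}
for $M$, and then $H$, large. In particular $\|h\|_{\LL^2(B'_{3L}\times(z_0,z_1))}\leqslant C_LH^{1/2}$.

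\step3 A test form. Take $0\leqslant\chi\in\Cc((z_0,z_1))$ with integral $1$, $|\chi|\lesssim H^{-1}$ and $|\chi'|\lesssim H^{-2}$. Since $h$ is coclosed, it is orthogonal to
\[
\dd(\chi(x_n)\,v\wedge\vartheta')=\chi\,(a-b+y)\wedge\vartheta'+\chi'\,\dd x_n\wedge v\wedge\vartheta' .
\]
By \eqref{energy} and Lemma \ref{lem:transf}(ii),
\[
|\langle h,\chi\,b\wedge\vartheta'\rangle|\geqslant c_0-C(HL^{j-1})^{1/2}(HL^{j})^{-1/2}=c_0-CL^{-1/2}.
\]
As $h$ vanishes on $Q'\times(z_0,z_1)$, the term with $y$ is at most $C_L\tau^{1/2}$ by \eqref{slits}. The term with $\chi'$ is at most $C_L/H$. Choosing the parameters in the announced order, we obtain
\[
|\langle h,\chi\,a\wedge\vartheta'\rangle|\geqslant c_0/2 .
\]

\step4 Choice of the tube. The form $a$ vanishes on $K$ and outside $B'_\theta$, and $|a|\leqslant C\theta^{-m/2}$. By Lemma \ref{lem:transf}(iv), the set $\{x'\in B'_\theta:0<\dist(x',K)<\eta\theta\}$ has measure $o(1)\theta^m$ as $\eta\to0$, uniformly in $\theta$. So for some $\eta=\eta(L)$ it contributes at most $c_0/4$ to the last pairing.

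The rest of $B'_\theta\setminus K$ is covered by $C\eta^{-m}$ balls of radius $\rho=\eta\theta/100$ centred in it. By Cauchy--Schwarz, one of them satisfies (ii). If the cubes of Step 1 have diameter less than $\rho$, then $\psi=z_0$ on its $50$-fold dilate. Finally, $\rho\to0$ as $\theta\to0$.
\end{proof}

\subsection{From the tube to the boundary}

\begin{definition}
A ball $B(x_0,r)$ is a \textbf{terrace} for $h\in\Z(\Omega)$ if, in this ball, $\Omega$ agrees with $x_0+\R^n_+$, $h$ is harmonic, and $|h-h(x_0)|\leqslant\frac12|h(x_0)|\neq0$ on the upper half.
\end{definition}

\begin{lemma}\label{lem:terrace}
Let $U,T,\rho$ satisfy Proposition \ref{prop:tube}(i), and let $\Omega\cap B_3=U\cap B_3$. Let $h\in\Z(\Omega)$ be harmonic in $B_3$, with $\|h\|_{\LL^2(B_3)}\leqslant C_1$ and $\|h\|_{\LL^2(T)}\geqslant c_1$. For $z\in[z_0,z_1]$ put
\[
\mathcal F_z=\Big\{z_0\leqslant x_n\leqslant z,\ |x'-x_0'|\leqslant\rho\Big(2-\frac{x_n-z_0}{z_1-z_0}\Big)\Big\},\qquad h_z=\PP_{\Omega\setminus\mathcal F_z}h .
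\]
If $\rho$ is small, some $h_z$ has a terrace $B(x_1,\rho|\log\rho|^{-C})$ with $x_1\in B_{1/10}$ and $|h_z(x_1)|\geqslant c\rho^{-m/2}$. The constants $c,C$ do not depend on $\rho$.
\end{lemma}

\begin{proof}
Write $\Lambda=|\log\rho|$. By \eqref{cost}, $\|h_z\|_{\LL^2(B_3)}\leqslant C$ for all $z$. By Lemma \ref{lem:local}(ii),
\begin{equation}\label{upper}
\int_{B((x_0',z),10\rho)}|h_z|^2\leqslant C\rho\Lambda^2 .
\end{equation}

\step1 Choice of the height. Divide $[z_0,z_1]$ into equal steps of a small length $t$, to be fixed below. The projections are nested, so the increments $h_{z+t}-h_z$ are orthogonal. Their sum $h_{z_1}-h$ equals $-h$ on $T$. Hence $\|h_{z+t}-h_z\|^2\geqslant ct$ for some $z$.

Let $\Sigma$ be the top face of $\mathcal F_z$ and $S$ its $3t$-neighbourhood. Apply \eqref{cost} with $\phi=(t-\frac12\dist(\cdot,\mathcal F_{z+t}\setminus\mathcal F_z))_+$. This gives $\int_S|h_z|^2\geqslant c_2t$, with $c_2>0$ independent of $t$ and $\rho$.

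\step2 Removing the rim. Let $x$ lie on the rim of $\Sigma$, and let $\nu'$ be the outward horizontal unit normal there. In $B(x,\rho/10)$, the set $\Omega\setminus\mathcal F_z$ is an epigraph in the direction $\mathfrak e_n+\nu'$, with a universal Lipschitz constant. We apply Lemma \ref{lem:local}(iii), rescaled, in boundedly many such charts.

Let $S_\mu$ be the part of $S$ within $\mu\rho$ of the rim, where $\mu$ is small and $10t\leqslant\mu\rho$. In each chart it lies at height at most $Ct$ above a set of measure at most $C\mu\rho^m$. H\"older's inequality and \eqref{upper} give
\[
\int_{S_\mu}|h_z|^2\leqslant Ct\,\mu^{1-2/q}\Lambda^2 .
\]
This is at most $c_2t/2$ if $\mu$ is a suitable negative power of $\Lambda$. Since $|S|\leqslant Ct\rho^m$, there is $x\in S\setminus S_\mu$ with $|h_z(x)|\geqslant c_3\rho^{-m/2}$.

\step3 The terrace. The vertical projection $x_1$ of $x$ lies in $\Sigma$, and $|x-x_1|\leqslant3t$. In $B(x_1,\mu\rho/2)$ the domain is a horizontal half-space. By reflection and \eqref{upper}, $|\nabla h_z|\leqslant C\Lambda\mu^{-n/2-1}\rho^{-m/2-1}$ on the upper half of $B(x_1,\mu\rho/4)$. So the oscillation of $h_z$ on the upper half of $B(x_1,\rho\Lambda^{-C})$ is at most $c_3\rho^{-m/2}/10$, for $C$ large. None of these constants depends on $t$, and we take $10t\leqslant\rho\Lambda^{-C}$.
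\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:step}
Given $\epsilon,\eta\in(0,1)$, there are $\kappa\in(0,1)$ and $M_*<\infty$ with the following property. Let $B(x_0,r)$ be a terrace for $h\in\Z(\Omega)$. One can raise the boundary inside $B(x_0,\eta r)$ to an $M_*$-Lipschitz graph so that, on the new domain $\Omega'$, the form $h'=\PP_{\Omega'}h$ has a terrace $B(x_1,\kappa r)\subset B(x_0,\eta r)$ with
\[
|h'(x_1)|\geqslant\kappa^{\epsilon-m/2}|h(x_0)| .
\]
\end{proposition}

\begin{proof}
Normalize $|h(x_0)|=1$. Constants in Steps 1 and 2 are independent of $\rho$.

\step1 Creating a vertical component, in Case V only. Here $k=m-1$, so after a horizontal rotation $h(x_0)=e_1:=\pm\dd x_1\wedge\dots\wedge\dd x_{m-1}$. Let $U_1=\{x_n>M(c-|x'|_\infty)_+\}$, with $c$ so small that $\R^n_+\setminus U_1\subset B_1$, and let $g=h^{U_1}_{e_1}$. Consider the open face on which $x_n=M(c+x_1)$, and its uphill direction $u=\mathfrak e_1+M\mathfrak e_n$. We claim that $u\ip g\ne0$ at some point $x_*$ of this face.

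Suppose not. The pullback of $g$ to the face is closed and its normal part vanishes, so Cartan's formula gives $\partial_ug=0$ on the face. The form $\partial_ug$ is closed and coclosed, and analytic across the face. These equations express normal derivatives through tangential ones, so $\partial_ug=0$ throughout $U_1$. Since $U_1+\R_+u\subset U_1$ and $g-e_1\in\LL^2(U_1)$, we get $g=e_1$. But $e_1$ is not tangent to the face, a contradiction.

Rescale the terrace to $B_R$, with $R$ a large constant, and insert $U_1$ by Lemma \ref{lem:insert}. By reflection, the new field is uniformly close to $g$ near $x_*$. We have thus obtained a flat piece of boundary of slope $M$ and fixed size. On it the field is bounded by a constant, and its value $e'$ at the centre satisfies $|u\ip e'|\geqslant c$. In Case H we keep the original terrace and put $e'=h(x_0)$.

\step2 Inserting the transformer. After a translation and a horizontal rotation, the flat piece lies in $\partial D$. Let $\mathcal G$ be the group of signed permutations of the horizontal coordinates, leaving $\zeta_1$ fixed in Case V. Expand $e'$ in monomials of the forms $\dd x_i$ of these coordinates, together with $\dd x_n+M^{-1}\dd\zeta_1$ in Case V. Some monomial that is a $\mathcal G$-image of $\pm e$ has a coefficient of modulus at least $c$. Averaging over sign changes, against the corresponding character, isolates that term.

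So a multiple of $e$, with factor at least $c$, is an average of forms $\pm O^*e'$, $O\in\mathcal G$. By linearity and Proposition \ref{prop:tube}, $\|h^U_{O^*e'}\|_{\LL^2(T)}\geqslant c$ for some $O$. Replacing $U$ and $T$ by their images under $O$, we have $\|h^U_{e'}\|_{\LL^2(T)}\geqslant c$. Rescale the flat piece to $B_R$, with $R$ another large constant, and insert $U$ by Lemma \ref{lem:insert}. The resulting field satisfies the assumptions of Lemma \ref{lem:terrace}.

\step3 That lemma gives, in the original variables, a terrace of radius $\kappa r$ with $\kappa=c\rho|\log\rho|^{-C}$ and $|h'(x_1)|\geqslant c\rho^{-m/2}$. For $\rho$ small, this exceeds $\kappa^{\epsilon-m/2}$. Taking the constants $R$ large in terms of $\eta$ keeps everything inside $B(x_0,\eta r)$. The new boundary is a graph whose Lipschitz constant depends only on $M$, on $U$, and on the slope $(z_1-z_0)/\rho$ of $\mathcal F_z$.
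\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing} for $n\geqslant5$]
Let $\chi\in\Cc(B_2)$ equal $1$ on $B_1$, and put $f=\star^{-1}\dd(\chi\,x_n\,\dd x_{k+1}\wedge\dots\wedge\dd x_m)$. Let $\Omega_0$ be $\R^n_+$, or $B'_3\times(0,3)$ for the bounded example. Then $h_0=\one_{\Omega_0}f\in\Z(\Omega_0)$ has the terrace $B_1$.

Iterating Proposition \ref{prop:step} gives decreasing domains $\Omega_i$ and forms $h_i=\PP_{\Omega_i}f$, with nested terraces $B(x_i,\kappa^i)$ and $|h_i(x_i)|\geqslant\kappa^{i(\epsilon-m/2)}$. Each step modifies a flat piece, so the boundary functions increase to an $M_*$-Lipschitz function. Let $\Omega$ be the corresponding domain.

We have $\Omega_i\setminus\Omega\subset B(x_i,\eta\kappa^i)$ and $\PP_\Omega f=\PP_\Omega h_i$. For $\eta<\frac14$, \eqref{cost} therefore gives
\[
\|\PP_\Omega f-h_i\|\leqslant C(\eta\kappa^i)^{n/2}|h_i(x_i)|,\qquad C=C(n).
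\]
Take $y_i=x_i+\frac12\kappa^i\mathfrak e_n$ and $r_i=\frac14\kappa^i$. Then $|\int\varphi_i\,\PP_\Omega f|\geqslant(\frac12-C\eta^{n/2})|h_i(x_i)|$. It remains to fix $\eta$ small at the outset.
\end{proof}

\appendix
\section{Appendix: A transformer for differential forms}

Let $2\leqslant j\leqslant m-2$ and $l=m-j$. As before $x'=(\xi,\zeta)\in\R^j\times\R^l$ and $e_0=\dd\xi_1\wedge\dots\wedge\dd\xi_j$. Put $\omega_0=(-1)^{l-1}\zeta_l\,\dd\zeta_1\wedge\dots\wedge\dd\zeta_{l-1}$, a primitive of $\dd\zeta_1\wedge\dots\wedge\dd\zeta_l$.

\begin{lemma}\label{lem:transf}
Let $L\geqslant10$ and $\theta=2^{-J-1}$ with $J\geqslant2$ an integer. There are a compact set $K\subset\{\theta/2\leqslant|x'|\leqslant2L\}$, a $(j-1)$-form $v\in\Cc(B'_{2L})$ and a smooth $(l-1)$-form $\omega$ on $\R^m$ with the following properties. The constants $c_0,C>0$ depend only on $m$, and $C_L$ only on $m$ and $L$.
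\begin{enumerate}
\item $\dd\omega=0$ near $K$, $\omega=\omega_0$ outside $B'_{3L}$, and $\|\dd\omega-\dd\omega_0\|^2\leqslant CL^{j-1}$.
\item $\dd v=a-b+y$, where $y=0$ outside $K$, $a=0$ on $K$ and outside $B'_\theta$, and
\[
|a|\leqslant C\theta^{-m/2},\qquad\|b\|^2\leqslant CL^{-j},\qquad\int\langle b,e_0\rangle\geqslant c_0 .
\]
\item $|v|+|\omega|+|x'|\,|y|\leqslant C_L|x'|^{3/4-m/2}$ on $B'_{3L}$.
\item The set $\theta^{-1}(K\cap\overline B{}'_{2\theta})$ does not depend on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the pullbacks of the volume forms of $\mathbb S^{j-1}$ and $\mathbb S^{l-1}$ by $\xi/|\xi|$ and $\zeta/|\zeta|$. Let $f$ be smooth, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,1]$. The forms
\[
\alpha=f(|\xi|/|x'|)\,\sigma,\qquad\beta=f(|\zeta|/|x'|)\,\sigma'
\]
are smooth and dilation invariant on $\R^m\setminus\{0\}$. Their differentials are supported in the disjoint cones $\{|\xi|\leqslant|x'|/4\}$ and $\{|\zeta|\leqslant|x'|/4\}$.

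\step1 Exchanging weights. We construct two forms on $\mathbb S^{m-1}\times[0,1]$, equal to $(2\alpha,\beta)$ near one end and to $(\alpha,2\beta)$ near the other, whose differentials have disjoint supports.

As $j\geqslant2$, there is a smooth self-map $g$ of $\mathbb S^{j-1}$ of degree $2$. Then $g^*\sigma=2\sigma+\dd\gamma$ for some form $\gamma$ on $\mathbb S^{j-1}$. Let $\varkappa$ be smooth, zero near $0$, with $0\leqslant\varkappa(t)\leqslant t$ and $\varkappa(t)=t$ for $t\geqslant\frac18$. Let $G_1(\xi,\zeta)$ be the unit vector in the direction $(\varkappa(|\xi|)g(\xi/|\xi|),\zeta)$. This smooth self-map of $\mathbb S^{m-1}$ has degree $2$, and $G_1^*\alpha=f\,g^*\sigma$, $G_1^*\beta=\beta$.

Let $\chi(t)$ go from $0$ to $1$. The pair $(f\,(2\sigma+\dd(\chi\gamma)),\beta)$ joins $(2\alpha,\beta)$ to $G_1^*(\alpha,\beta)$, and the differential of its first member is supported in $\supp\dd f$. Since $l\geqslant2$, we can join $(\alpha,2\beta)$ to $G_2^*(\alpha,\beta)$ in the same way, where $G_2$ also has degree $2$. By Hopf's theorem $G_1$ and $G_2$ are smoothly homotopic. Pulling back $(\alpha,\beta)$ by a homotopy that is stationary near its ends keeps the supports of the differentials disjoint. Concatenating the three pieces gives the required forms.

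\step2 Crossing the scales. For $0\leqslant i\leqslant J$ put $w_i=1+\min(i,J-i)$. Choose $c_i\in2^{\mathbb Z}$, with $c_i=1$ for $i=0$, within a factor $2$ of $w_i2^{i(m/2-j)}$. The ratios $c_{i+1}/c_i$ lie in a finite set depending on $m$. On each dyadic shell we use boundedly many copies of Step 1, in either direction and multiplied by constants.

This gives smooth forms $\tilde\alpha,\tilde\beta$ on $\R^m\setminus\{0\}$ whose differentials have disjoint supports. They equal $(\alpha,\beta)$ for $|x'|\geqslant1$, $(c_i\alpha,\beta/c_i)$ near $|x'|=2^{-i}$, and $(c_J\alpha,\beta/c_J)$ for $|x'|\leqslant2\theta$. Where $|x'|\sim2^{-i}$,
\begin{equation}\label{sizes}
|\tilde\alpha|+|x'||\dd\tilde\alpha|\leqslant Cw_i|x'|^{1-m/2},\qquad|\tilde\beta|+|x'||\dd\tilde\beta|\leqslant Cw_i^{-1}|x'|^{1-m/2}.
\end{equation}
Note that $w_J=1$, $w_i\leqslant C2^{i/4}$ and $\sum w_i^{-2}\leqslant C$. Set $K=K_1\cup K_2$, where
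\[
K_1=\supp\dd\tilde\alpha\cap\{|x'|\geqslant\theta/2,\ |\zeta|\leqslant2\},\qquad K_2=\{|\xi|\leqslant L,\ 2\leqslant|\zeta|\leqslant2+1/L\}.
\]
Then (iv) holds, and $|\xi|\leqslant1$ on $K_1$.

\step3 The form $v$. Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
\[
\eta_1=\eta(|x'|/\theta),\quad\eta_2=1-\eta(|\xi|/L),\quad\eta_3=1-\eta(L(|\zeta|-2)),\qquad v=\eta_1\eta_2\eta_3\tilde\alpha .
\]
Let $a=\one_{\R^m\setminus K}\,\dd\eta_1\wedge\tilde\alpha$ and $b=-\eta_3\,\dd\eta_2\wedge\sigma$. As $\tilde\alpha=\sigma$ on $\supp b$, the remainder $y=\dd v-a+b$ vanishes outside $K$. Moreover $b=\eta_3\,\eta'(|\xi|/L)L^{-1}|\xi|^{1-j}e_0$. Thus $\|b\|^2\leqslant CL^{-j}$ and $\int\langle b,e_0\rangle=|\mathbb S^{j-1}|\int\eta_3\,\dd\zeta\geqslant c_0$. The bounds on $a$, $v$ and $y$ follow from \eqref{sizes}.

\step4 The form $\omega$. The form $\omega_{\rm r}=l^{-1}|\zeta|^l\sigma'$ has linear coefficients, and $\dd\omega_{\rm r}=\dd\omega_0$. Choose a function $\Upsilon$ with $|\nabla\Upsilon|\leqslant C$ that equals $2$ on $\{|\xi|\leqslant L+1,\ ||\zeta|-2|\leqslant2/L\}$ and equals $|\zeta|$ outside $\{|\xi|\leqslant2L,\ ||\zeta|-2|\leqslant3/L\}$. Then $\omega_1=l^{-1}\Upsilon^l\sigma'$ is closed near $K_2$, and $\|\dd\omega_1-\dd\omega_0\|^2\leqslant CL^{j-1}$.

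Let $\chi(\xi)$ equal $1$ for $|\xi|\leqslant2$ and $0$ for $|\xi|\geqslant4$. Define $\omega_2=\omega_1$ for $|\zeta|\geqslant2$, and
\[
\omega_2=l^{-1}2^l\,\chi\,\eta(4|x'|/\theta)\,\tilde\beta+(1-\chi)\,\omega_1\qquad\text{for }|\zeta|\leqslant2 .
\]
Where $|\xi|\leqslant4$ and $||\zeta|-2|<2/L$, we have $\tilde\beta=\sigma'$, and both expressions equal $l^{-1}2^l\sigma'$. So $\omega_2$ is smooth, and closed near $K_2$. Near $K_1$ it is a constant multiple of $\tilde\beta$, which is closed there. By \eqref{sizes}, the integral of $|\dd\omega_2|^2$ over $\{|\xi|\leqslant4,\ |\zeta|\leqslant2\}$ is at most $C+C\sum w_i^{-2}\leqslant C$. Hence $\omega=\omega_2+\omega_0-\omega_{\rm r}$ satisfies (i) and (iii).
\end{proof}

\end{document}
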